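# Dimension-Free Tail Laws for Nonlinear and Clipped SGD with Infinite-Variance Gradients

Claude

*Autonomous unpublished manuscript*

## Abstract

Exact tail asymptotics for heavy-tailed SGD are known when the problem is fixed and the stepsize $\gamma$ tends to zero. They do not cover stepsizes of order $1/d$ in dimension $d$. We prove a tail law with a dimension-free error bound for smooth nonlinear problems whose noiseless update contracts in mean square. One large shock causes the error, and it is propagated by the mean learning curve of noiseless SGD, which can differ greatly from gradient flow. The main step shows, under moment conditions alone, that this curve describes individual trajectories. For Gaussian least squares with Hessian $H$, a Volterra equation gives the tail constant. The known Hessian-flow constant is correct if and only if $\gamma\operatorname{tr}H\to0$, and it is too small by an unbounded factor near the stability threshold.

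Two further laws hold when the noise has high effective rank. For tail index $t\in(1,2)$, the excess objective near the optimum is one-sided $t/2$-stable, with vanishing relative error in both the bulk and the tail. Under clipping at level $\tau$, leaving a ball of radius $u$ takes $\lceil u^2/\tau^2\rceil$ shocks, compared with $\lceil u/\tau\rceil$ in fixed dimension. For Gaussian shock directions, this change of exponent occurs once the effective rank is much larger than $\log(1/\gamma)$.

## 1 Introduction

The stepsize of SGD is usually tied to the size of the problem. In a well-conditioned regression with $d$ parameters, the largest stable stepsize is of order $1/d$, and the fastest convergence occurs at a fixed fraction of it. The exact theory of heavy-tailed SGD takes a different limit, in which the problem is fixed and the stepsize vanishes.

In that limit, Li, Lei, Wei and Wu (2026) showed that a rare error of the last iterate is one gradient shock carried by the Hessian flow $e^{-sH}$. Their regression simulations at $\gamma d=1$ exceed this prediction by a factor of about four. They leave open both dimension-dependent regimes and quantitative control at finite stepsizes. We address these two questions.

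Place the minimizer of the objective $M$ at the origin, with $M(0)=0$. For iid samples $\varepsilon_n$, split the stochastic gradient into a part that vanishes at the minimizer and a centered noise:
$$
X_n=X_{n-1}-\gamma g(X_{n-1},\varepsilon_n),\qquad g(x,\varepsilon)=G(x,\varepsilon)-\eta(x,\varepsilon).\tag{1}
$$
Here $G(0,\varepsilon)=0$, $\mathbb EG(x,\varepsilon)=\nabla M(x)$ and $\mathbb E\eta(x,\varepsilon)=0$. In regression, $G$ is the gradient computed from an uncorrupted label. Write $\eta=\eta(0,\varepsilon)$. *Noiseless SGD* and its *mean learning curve* for an error functional $f$ are
$$
F_i(x)=x-\gamma G(x,\varepsilon_i),\qquad \Phi_j=F_j\circ\cdots\circ F_1,\qquad \Psi_j(z)=\mathbb Ef(\Phi_j(z)).\tag{2}
$$
Our main tail law is
$$
\mathbb P\{f(X_n)>u^2\}\ \sim\ \Lambda_n(u):=\sum_{j=0}^{n-1}\mathbb P\{\Psi_j(\gamma\eta)>u^2\},\tag{3}
$$
uniformly in the dimension. The right side is the expected number of steps that the learning curve, started from one shock, spends above the tolerance.

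The obstacle is that noiseless SGD remains random at leading order when $\gamma\asymp1/d$. Each update has length of order $\gamma^{1/2}|x|$, so the iterate stays far from gradient flow. For a general loss and data distribution, there is also no closed equation for summary statistics. We show that the scalar error nevertheless concentrates around its mean, accurately enough for a rare-event calculation.

### 1.1 Contributions

- **A nonlinear tail law in every dimension.** Theorem 1 gives a nonasymptotic form of (3) with a polynomial error bound. It allows nonconvex objectives, random sample Hessians, state-dependent shocks and tolerances that do not shrink. For Gaussian least squares, Corollary 2 gives explicit objective and projection constants throughout the stable range $\gamma\operatorname{tr}H<2$.

- **A universal law for the whole error distribution.** In fixed dimension, the limiting objective is a quadratic form in a stable vector and depends on its full spectral measure. Theorem 2 shows that at high effective rank only the tail index and one scale remain.

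- **New exponents for clipped SGD.** Theorem 3 gives exact multiple-shock tail asymptotics and the order of exit times. The number of shocks is the ratio of the error level to the error added by one shock. For objective sublevel sets, an average Hessian eigenvalue takes the place of the largest one.

### 1.2 Related literature

**Heavy-tailed SGD.** Wang et al. (2021) prove convergence rates under infinite variance. Blanchet, Mijatović and Yang (2024) and Glowacki, Kulik and Soulier (2026) obtain stable limits in fixed dimension. Li, Lou, Schmidt-Hieber and Wu (2025) give high-dimensional moment and tail upper bounds.

The closest work is Li, Lei, Wei and Wu (2026). Besides the fixed-dimensional law, they propose a random-Hessian single-jump sum as a numerical benchmark, and they observe similar discrepancies at equal values of $\gamma d$. Those experiments motivated this paper.

**High-dimensional learning curves.** Deterministic limits at $\gamma\asymp1/d$ go back to Saad and Solla (1995). Rigorous results include Paquette et al. (2021), Ben Arous, Gheissari and Jagannath (2022), Collins-Woodfin et al. (2023), and Gheissari and Jagannath (2025). Marshall et al. (2024) treat clipping. These works describe typical trajectories through closed limiting equations.

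The Volterra description of least squares comes from this literature, and the second-moment recursion is classical (see Défossez and Bach, 2015). Our contribution is their role in exact tails, together with a concentration estimate that needs no closed equation.

**Clipping and multiple jumps.** Wang, Oh and Rhee (2022) and Wang and Rhee (2026) show in fixed dimension that exit times are governed by the least number of clipped jumps that can leave the domain. Theorem 3 identifies a regime in which that number gives the wrong exponent.

**Regular variation.** We use standard one-big-jump truncations, Potter's bounds (Bingham, Goldie and Teugels, 1987) and the argument of Breiman (1965). Hult and Samorodnitsky (2008) treat fixed series with random coefficients. Kabluchko, Marynych and Raschel (2023) showed that near-orthogonality turns the squared norm of a heavy-tailed high-dimensional random walk into a subordinator. Theorem 2 uses the same geometry for a nonlinear recursion with random curvature.

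## 2 Setting and main tail results

**Notation.** The dimension, objective and sample distribution may all depend on $\gamma\in(0,1]$. The initial point is deterministic, and $\mathcal F_n=\sigma(\varepsilon_1,\dots,\varepsilon_n)$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_q$ for the $L^q$ norm. For a random vector $\zeta$, put
$$
[\zeta]_q=\sup_{|v|=1}\|\langle v,\zeta\rangle\|_q+\gamma^{1/2}\|\zeta\|_q .
$$
A standard Gaussian vector has bounded $[\cdot]_q$ exactly when $\gamma d$ is bounded.

Fix $\alpha>0$, $K\ge2$ and $1<t_1\le t_2<2$. Constants $C,c$ depend only on these numbers and on quantities declared fixed. They never depend on $d$, $\gamma$ or $n$. Asymptotic statements concern arbitrary sequences of problems with $\gamma\to0$.

**Assumption 1 (Mean-square stability).** For all $x$,
$$
\mathbb E|x-\gamma G(x,\varepsilon)|^2\le(1-\alpha\gamma)|x|^2.
$$

Equivalently, $2\langle x,\nabla M(x)\rangle\ge\alpha|x|^2+\gamma\mathbb E|G(x,\varepsilon)|^2$. This is a finite-step form of centered dissipativity, and it does not require convexity.

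**Assumption 2 (Dimension-free smoothness).** The map $G(\cdot,\varepsilon)$ is continuously differentiable, with Jacobian $A(x,\varepsilon)$. For some $\beta\ge0$ and all $x,y,h$,
$$
[A(x,\varepsilon)h]_6\le K|h|,\qquad [A(x,\varepsilon)h-A(y,\varepsilon)h]_2\le\beta|x-y||h|.
$$

Appendix F verifies both assumptions at $\gamma\asymp1/d$ for generalized linear models with a smooth, uniformly increasing link. The design needs twelve directional moments, and its coordinates need not be independent.

**Assumption 3 (Heavy-tailed shocks).** There are a nonzero scalar $R=R(\varepsilon)\ge0$ and a number $\beta'\ge0$ such that, for all $x$,
$$
\mathbb E[|\eta(x,\varepsilon)|^2\mid R]\le R^2,\quad
\mathbb E[|\eta(x,\varepsilon)-\eta|^2\mid R]\le(\beta'R|x|)^2,\quad
\mathbb P(|\eta|\ge R/K\mid R)\ge1/K.
$$
For $\lambda\ge1$ and $r>0$,
$$
K^{-1}\lambda^{-t_2}\,\mathbb P(R>r)\le\mathbb P(R>\lambda r)\le K\lambda^{-t_1}\,\mathbb P(R>r),\tag{4}
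$$
where the second inequality is required only when $\mathbb P(R>r)\le1/K$.

We call the noise *additive* if $\eta(x,\varepsilon)=\eta$, and then take $R=|\eta|$ and $\beta'=0$. Even in that case, $G$ and $\eta$ may be dependent. In nonlinear least squares, the natural choice of $R$ is a multiple of the absolute label noise. The rate of shocks of size $u$ is
$$
L(u)=\gamma^{-1}\mathbb P(\gamma R>u).
$$

An *error functional* is a function $f$ with $K$-Lipschitz gradient, $f(0)=0$ and $f(x)\ge|x|^2/K$. It is *descending* if $\mathbb Ef(F_1(x))\le(1-\alpha\gamma)f(x)$ for all $x$.

The squared distance is always descending. After adjusting $\alpha$ and $K$, the objective $M$ is always an error functional. It is descending, for example, when $K\gamma\mathbb E|G(x,\varepsilon)|^2\le|\nabla M(x)|^2$ for all $x$.

**Theorem 1 (Dimension-free tail law).** *Let Assumptions 1–3 hold, and let $f$ be an error functional. There are $C,c_0,\chi_0>0$, depending only on $\alpha,K,t_1,t_2$, with the following property. Suppose that*
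$$
\chi:=L(u)(1+\beta'u)^2+\gamma(1+\beta u)^2\le\chi_0,
$$
*and put $\delta=\chi^{c_0}$. Let $n\gamma\ge1$. If $X_0\ne0$, let also $n\gamma\ge C\log\{(1+|X_0|/u)/L(u)\}$. Then $C^{-1}L(u)\le\Lambda_n(u)\le CL(u)$, and*
$$
\Lambda_n((1+\delta)u)-C\delta L(u)\le\mathbb P\{f(X_n)>u^2\}\le\Lambda_n((1-\delta)u)+C\delta L(u).\tag{5}
$$
*If $f$ is descending, then*
$$
\left|\frac{\mathbb P\{f(X_n)>u^2\}}{\Lambda_n(u)}-1\right|\le C\delta.\tag{6}
$$

Descent is used only to prevent the learning curve from stalling at the level $u^2$. Quantiles do not need it.

**Corollary 1 (Extreme quantiles).** *In Theorem 1, after changing the constants, suppose also that $n\gamma\ge C$. For every error functional,*
$$
\mathbb P\{f(X_n)>(1+C\delta)u^2\}<\Lambda_n(u)<\mathbb P\{f(X_n)>(1-C\delta)u^2\}.
$$
*Thus the quantile of $f(X_n)$ at level $1-\Lambda_n(u)$ is $u^2\{1+O(\delta)\}$.*

**Remark 1 (Admissible tolerances).** Consider regression with $\gamma\asymp1/d$ and additive noise, where the labels have noise scale $\sigma$ and power tail index $t$. Then $L(u)\asymp(\sigma d^{1/t-1/2}/u)^t$. For $\beta\asymp1$, the error vanishes when
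$$
\sigma d^{1/t-1/2}\ll u\ll d^{1/2}.
$$
This window is nonempty at $\sigma=1$ for every $t\in(1,2)$. When $\beta=0$, it has no upper limit.

### The local constant and the stable law

Suppose that $|f(x)-x^\top Qx|\le\beta|x|^3$ for a symmetric matrix $Q$. This holds for $f=M$ with $Q=H/2$, where $H=\nabla^2M(0)$. With $A=A(0,\varepsilon)$, define
$$
Q_0=Q,\qquad Q_{j+1}=\mathbb E\big[(I-\gamma A)^\top Q_j(I-\gamma A)\big].\tag{7}
$$

**Assumption 4 (Factorized innovation).** The noise is additive, and $\eta=\sigma\xi V$ with $\sigma>0$. The scalar $\xi$ has a fixed law, and $\mathbb P(|\xi|>r)$ is regularly varying with index $-t$, where $t\in(1,2)$. The vector $V$ is independent of $\xi$, with $\mathbb E|V|^2=1$ and $\mathbb E|V|\ge1/K$.

This covers label noise and multivariate Student noise. It implies Assumption 3 with uniform constants (Appendix D). Put
$$
\lambda_n(u)=\mathbb P(\gamma\sigma|\xi|>u)\sum_{j<n}\mathbb E(V^\top Q_jV)^{t/2}.\tag{8}
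$$
Let $S$ be the positive stable variable with $\mathbb Ee^{-sS}=\exp\{-\Gamma(1-t/2)s^{t/2}\}$. It satisfies $\mathbb P(S>x)\sim x^{-t/2}$.

**Theorem 2 (Local law and universality).** *Let Assumptions 1, 2 and 4 hold, with $f$ an error functional as above, $X_0=0$ and $n\gamma\ge1$.*

*(a) If $\beta u\to0$ and $\lambda_n(u)\to0$, then $\mathbb P\{f(X_n)>u^2\}\sim\lambda_n(u)$.*

*(b) Suppose that $\|\mathbb EVV^\top\|_{\rm op}\to0$. Let $\bar u$ satisfy $\beta\bar u\to0$ and $\lambda_n(\bar u)\to0$, where $\bar u=\infty$ is allowed if $\beta=0$. Then*
$$
\sup_{0<u<\bar u}\left|\frac{\mathbb P\{f(X_n)>u^2\}}{\mathbb P\{S>\lambda_n(u)^{-2/t}\}}-1\right|\longrightarrow0.\tag{9}
$$

The condition in (b) says that the effective rank of $V$ diverges, at any rate. The limit does not depend on the skewness of $\xi$.

### Clipped updates

Let $\Pi$ be the projection onto the ball of radius $\tau$. Clipped SGD is
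$$
X_n=X_{n-1}-\Pi(\gamma g(X_{n-1},\varepsilon_n)),\qquad X_0=0.\tag{10}
$$
Write $z_i=\Pi(\gamma\eta_i)$ for the clipped shocks.

**Assumption 5 (Delocalized shocks).** The noise is additive, $\beta\tau\le K$, and $\gamma^K\le L(\tau)\le\gamma^{1/K}$. For every $q$ there is a fixed $K_q$ with $[A(x,\varepsilon)h]_q\le K_q|h|$. There is a fixed $\omega>0$ such that, for all fixed $\delta,B,p>0$,
$$
\sup_{|x|\le B\tau}\mathbb P\big\{\big|f(x+z_1)-f(x)-\omega|z_1|^2\big|>\delta\tau^2\big\}=O(\gamma^p).\tag{11}
$$

For $f(x)=x^\top Qx$ and $\eta=\sigma\xi V$ with $V\sim N(0,\Sigma)$, condition (11) holds when
$$
\frac{\operatorname{tr}\Sigma}{\|\Sigma\|_{\rm op}}\gg\log\frac1\gamma,\qquad \frac{\operatorname{tr}(Q\Sigma)}{\operatorname{tr}\Sigma}\to\omega.\tag{12}
$$
The same is true for locally quadratic $f$ when $\beta\tau\to0$ (Appendix F).

For $I\subset\{1,\dots,n\}$, start at zero, add $z_i$ at each step $i\in I$, and apply $F_i$ at the other steps. Let $\Psi_I$ be the conditional mean of $f$ at time $n$ given $(z_i)_{i\in I}$.

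**Theorem 3 (Clipped SGD).** *Let Assumptions 1–3 and 5 hold, with $f$ descending. Fix $u/\tau$ so that $u^2/(\omega\tau^2)$ is not an integer, and put*
$$
J=\left\lceil\frac{u^2}{\omega\tau^2}\right\rceil .
$$

*(a) If $\gamma^{-1}\le n\le\gamma^{-D}$ for a fixed $D$, then the recursion (10) satisfies*
$$
\mathbb P\{f(X_n)>u^2\}\sim\sum_{|I|=J}\mathbb P(\Psi_I>u^2)\asymp L(\tau)^J.\tag{13}
$$

*(b) Let $n_{\rm exit}=\min\{n:f(X_n)>u^2\}$. Then $\gamma L(\tau)^Jn_{\rm exit}$ is bounded away from zero and infinity in probability.*

For $f(x)=|x|^2$ we have $\omega=1$ and $J=\lceil u^2/\tau^2\rceil$. In fixed dimension, Wang and Rhee (2026) obtain the exit scale $\{\gamma L(\tau)^J\}^{-1}$ with $J=\lceil u/\tau\rceil$. At $u/\tau=3.5$, the exponent changes from 4 to 13.

## 3 Why the mean learning curve is relatively accurate

The argument has three parts. Noiseless SGD concentrates over a bounded effective time. Stability makes the remote past negligible. At high effective rank, different shocks contribute additively to the error.

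### 3.1 Self-averaging

We allow deterministic translations among the steps, so that one estimate covers one or several shocks.

**Theorem 4 (Dimension-free self-averaging).** *Let Assumption 2 hold, let $r\ge2$, and suppose that $[A(x,\varepsilon)h]_{3r}\le K_{3r}|h|$. Start at $Y_0=0$. At each step $i\le N$, either apply $F_i$ or add a deterministic vector, according to a deterministic schedule. Let $\bar z$ be the sum of the lengths of these vectors. For every error functional,*
$$
\|f(Y_N)-\mathbb Ef(Y_N)\|_r\le C_re^{C_r\gamma N}\gamma^{1/2}\,\bar z^{\,2}(1+\beta\bar z),\tag{14}
$$
*where $C_r$ depends only on $r$, $K$ and $K_{3r}$.*

Consider the expected final error as a function of the current state. We bound its first- and second-order variations without reference to the dimension. A step $-\gamma G$ then changes it by $O(\gamma)$ at first order, because only one projection of $G$ enters. The second-order change is $O(\gamma^2|G|^2)=O(\gamma)$ as well. Summing $1/\gamma$ martingale increments gives (14).

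Expanding this backward function is a familiar device in the weak-error analysis of numerical schemes (Talay and Tubaro, 1990). Appendix B contains the proof.

### 3.2 The remote past

**Proposition 1 (Time-uniform tail bound).** *Under Assumptions 1–3, if $\gamma\le1/K$ and $L(v)\le1$, then the recursion (1) satisfies*
$$
\mathbb E\min\{1,|X_n|^2/v^2\}\le CL(v)+e^{-\alpha\gamma n/2}|X_0|^2/v^2,\qquad n\ge0.
$$

Two trajectories need not approach each other under our assumptions. Proposition 1 avoids the need for this. When a large shock arrives, the iterate is close to zero except on an event whose probability is of second order. Appendix A proves the proposition, and Appendix C combines it with Theorem 4 to prove Theorem 1.

### 3.3 Additivity of shocks

**Proposition 2 (Energy identity).** *Let Assumptions 1, 2 and 4 hold, with $X_0=0$. Suppose that $L(1)$ is bounded and $\|\mathbb EVV^\top\|_{\rm op}\to0$. Fix $T$. Let $n_0\ge0$ be arbitrary, and let $P_i$ be deterministic symmetric matrices of operator norm at most $K$. Uniformly for $n_0\le l\le n_0+T/\gamma$, we have $|X_l|=O_{\mathbb P}(1)$ and*
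$$
\sum_{i=n_0+1}^{l}\Big\{X_i^\top P_iX_i-\mathbb E\big[F_i(X_{i-1})^\top P_iF_i(X_{i-1})\mid\mathcal F_{i-1}\big]\Big\}
=\sum_{i=n_0+1}^{l}\gamma^2\eta_i^\top P_i\eta_i+o_{\mathbb P}(1).
$$

The choice $P_i=Q_{n-i}$ turns the final error into a sum of independent nonnegative terms, which gives Theorem 2 (Appendix D). Theorem 3 uses a related identity whose failure probability is smaller than every power of $\gamma$ (Appendix E).

## 4 Consequences and extensions

In this section $X_0=0$. The variable $\xi$ is centered, independent of the design, and regularly varying as in Assumption 4. Proofs are in Appendix F.

**When is the Hessian-flow constant correct?** Consider least squares, with $g(x)=Z(Z^\top x-\sigma\xi)$ and $Z\sim N(0,H)$. Put
$$
\rho=\tfrac12\gamma\operatorname{tr}H,\qquad \kappa(s)=\gamma\operatorname{tr}(H^2e^{-2sH}),\qquad h_v(s)=v^\top He^{-2sH}v.
$$
Let $k$ solve $k=\kappa+\kappa*k$, where $*$ is convolution on $[0,\infty)$. Define
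$$
\mathcal C(v)=\int_0^\infty(h_v+k*h_v)^{t/2}\,ds,\qquad \mathcal C_0(v)=\int_0^\infty h_v^{t/2}\,ds.
$$
Transport by the Hessian flow gives the constant $\mathcal C_0$.

**Corollary 2 (Gaussian least squares).** *Suppose that $K^{-1}I\preceq H\preceq KI$, $\rho\le1-1/K$ and $n\gamma\to\infty$.*

*(a) Theorem 2 applies to $f=M$, with $\beta=0$, $V=Z/\sqrt{\operatorname{tr}H}$ and*
$$
\lambda_n(u)\sim2^{-t/2}\,\mathbb E\,\mathcal C(V)\;\gamma^{-1}\mathbb P\big(\gamma\sigma\sqrt{\operatorname{tr}H}\,|\xi|>u\big).
$$

*(b) Let $|\ell|=1$ and let $Z_0$ be standard normal. If $\gamma^{-1}\mathbb P(\gamma\sigma|\xi|>u)\to0$, then*
$$
\mathbb P(\ell^\top X_n>u)\sim\tfrac12\mathbb E|Z_0|^t\;\mathcal C(\ell)\;\gamma^{-1}\mathbb P(\gamma\sigma|\xi|>u).
$$

*(c) For every $v\ne0$,*
$$
(1-\rho)^{-t/2}\le\frac{\mathcal C(v)}{\mathcal C_0(v)}\le1+C\rho^{t/2}.
$$
*If $H$ is a multiple of the identity, the ratio equals $(1-\rho)^{-1}$.*

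The Hessian-flow constant is therefore asymptotically correct if and only if $\gamma\operatorname{tr}H\to0$. Otherwise it underestimates the tail in every direction, by a factor that diverges as $\gamma\operatorname{tr}H\uparrow2$.

**What happens at a fixed tolerance in a nonlinear model?** Let $Z\sim N(0,I_d)$ and $g(x)=Z\{\phi(Z^\top x)-\sigma\xi\}$. The link $\phi$ is fixed, with $\phi(0)=0$, $0<\phi_-\le\phi'\le\phi_+$ and $\phi''$ bounded. Let $d\to\infty$ and $\gamma d\to\bar\gamma\in[0,2/\phi_+)$. Define
$$
b(y)=2\,\mathbb E[\sqrt yZ_0\,\phi(\sqrt yZ_0)]-\bar\gamma\,\mathbb E\phi(\sqrt yZ_0)^2,\qquad
L_*=\gamma^{-1}\mathbb P(\gamma\sigma\sqrt d\,|\xi|>1).
$$

**Corollary 3 (An explicit nonlinear law).** *(a) If $L_*\to0$ and $n\gamma\to\infty$, then for every fixed $u>0$,*
$$
\mathbb P(|X_n|>u)\sim L_*\int_{u^2}^\infty\frac{y^{-t/2}}{b(y)}\,dy.
$$

*(b) If $L_*\to\lambda\in(0,\infty)$, then $(|X_{\lfloor s/\gamma\rfloor}|^2)_{s\ge0}$ converges weakly in Skorokhod space to the solution of*
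$$
dy_s=-b(y_s)\,ds+dS_s,\qquad y_0=0.
$$
*Here $(S_s)$ is the driftless subordinator whose Lévy measure has tail $\lambda x^{-t/2}$.*

Part (b) is an infinite-variance counterpart of the deterministic high-dimensional limits cited in Section 1.2.

**Which curvature matters under clipping?** Let $M(x)=x^\top Hx/2$ be descending, and let the shocks be as in (12). Write $\bar\lambda$ for the limit of $\operatorname{tr}(H\Sigma)/\operatorname{tr}\Sigma$. By Theorem 3, leaving $\{M\le u^2\}$ takes
$$
J=\left\lceil\frac{2u^2}{\bar\lambda\tau^2}\right\rceil
$$
shocks. The least number of clipped jumps that can leave this set is about $(u/\tau)\sqrt{2/\lambda_{\max}(H)}$. That route needs the shocks to align with one another and with the top eigenvectors. Under (12), alignment is less likely than any fixed number of additional shocks.

**Can Assumption 2 be dropped?** Take least squares with $Z=\sqrt d\,e_i$ for a uniformly random coordinate $i$, and let $\gamma=1/d$. Assumptions 1 and 3 hold, but the directional bound in Assumption 2 fails.

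Each step overwrites one coordinate by a fresh shock. In stationarity, $|X|^2$ is thus a sum of $d$ independent copies of $\gamma^2|\eta|^2$, and $\mathbb P(|X|>u)\sim L(u)$ when $L(u)\to0$. On the other hand, $\Psi_j(z)=(1-\gamma)^j|z|^2$ gives $\Lambda_\infty(u)\sim(2/t)L(u)$. Stability and heavy tails alone therefore do not imply (3).

## 5 Numerical comparison

We ran no new simulations. Table 3 of Li, Lei, Wei and Wu (2026) reports median ratios of empirical projection tails to the Hessian-flow prediction. Their model has $\operatorname{tr}H=1.5d$, so $\rho=0.75\gamma d$.

| $\gamma d$ | Reported, $d=10$ | Reported, $d=100$ | $(1-\rho)^{-1}$ |
|---|---|---|---|
| 1 | 4.264 | 4.328 | 4.000 |
| 0.5 | 1.587 | 1.586 | 1.600 |
| 0.1 | 1.080 | 1.117 | 1.081 |

The last column is the isotropic formula of Corollary 2(c) at the same trace, with no fitted parameter. The comparison is only indicative. Their model has a spherical design, spectrum in $[1,2]$ and a bounded nonconvex term.

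## 6 Discussion

Dimension changes heavy-tailed SGD at two different scales. Once the effective rank is much larger than $\log(1/\gamma)$, clipped shocks add in squared length and the exit exponent changes. Once $\gamma\operatorname{tr}H$ is of order one, random curvature slows the recovery from each shock and the tail constant changes.

Our assumptions require six moments of the noiseless gradient and global smoothness. The fixed-dimensional theorem of Li, Lei, Wei and Wu needs less, so it is not contained in ours. The constants also depend on the condition number, which excludes power-law spectra. Finally, Theorem 3 concerns a sublevel set of one well, and transitions between wells in high dimension are not treated here.

## Appendix A. Moment and truncation estimates

We use the Burkholder–Rosenthal inequality (Burkholder, 1973). For real martingale differences $d_i$ and $q\ge2$,
$$
\mathbb E\Big|\sum d_i\Big|^q\le C_q\Big\{\mathbb E\Big(\sum\mathbb E[d_i^2\mid\mathcal F_{i-1}]\Big)^{q/2}+\sum\mathbb E|d_i|^q\Big\}.\tag{15}
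$$
In particular, $\|\sum d_i\|_q\le C_q(\sum\|d_i\|_q^2)^{1/2}$.

Integrating Assumption 2 along segments gives
$$
[G(x)-G(y)]_6\le K|x-y|,\qquad [G(x+h)-G(x)-A(x)h]_2\le\beta|h|^2.\tag{16}
$$
The first bound also holds at any higher order at which $A$ is controlled. By Taylor's formula, every error functional satisfies
$$
|\mathbb Ef(F_1(x))-f(x)|\le C\gamma|x|^2\le C_0\gamma f(x).\tag{17}
$$

For $q\ge2$, define the norm
$$
\nu_q(\zeta)=|\mathbb E\zeta|+\gamma^{1/2}\|\zeta\|_2+\gamma^{1-1/q}\|\zeta\|_q .
$$
Note that $\nu_q(\zeta)\le2[\zeta]_q$.

**Lemma 1 (Perturbed recursions).** *(a) Let $\Delta_i=\Delta_{i-1}+\gamma\zeta_i$ be adapted. Suppose that, conditionally on $\mathcal F_{i-1}$, $\nu_q(\zeta_i)\le C|\Delta_{i-1}|+b_{i-1}$. Then*
$$
\|\Delta_N\|_q\le C_qe^{C_q\gamma N}\big(\|\Delta_0\|_q+\max_{i<N}\|b_i\|_q\big).
$$

*(b) Under Assumptions 1 and 2, for any $\zeta$, possibly dependent on $G$,*
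$$
\mathbb E|F_1(x)+\gamma\zeta|^2\le(1-\alpha\gamma/2)|x|^2+C\gamma\nu_2(\zeta)^2.
$$

*Proof.* In every dimension, Taylor's formula gives
$$
|y+w|^q\le|y|^q+q|y|^{q-2}\langle y,w\rangle+C_q(|y|^{q-2}|w|^2+|w|^q).
$$
With $w=\gamma\zeta$, Young's inequality yields $\mathbb E|y+\gamma\zeta|^q\le(1+C_q\gamma)|y|^q+C_q\gamma\nu_q(\zeta)^q$. Iterating proves (a).

For (b), expand the square. The cross term is
$$
2\gamma\langle x,\mathbb E\zeta\rangle-2\gamma^2\mathbb E\langle G(x),\zeta\rangle\le C\gamma|x|\,\nu_2(\zeta),
$$
and $\gamma^2\mathbb E|\zeta|^2\le\gamma\nu_2(\zeta)^2$. Apply Assumption 1 and Young's inequality. ∎

**Lemma 2 (Truncated shocks).** *Under Assumption 3, for all $a>0$ and $q\ge2$,*
$$
\gamma^{q-1}\mathbb E[R^q;\gamma R\le a]\le Ca^qL(a),\tag{18}
$$
$$
c\gamma L(a)\le\mathbb P(\gamma|\eta|>a)\le\mathbb E\min\{1,\gamma^2|\eta|^2/a^2\}\le C\gamma L(a).\tag{19}
$$
*If $\gamma L(a)\le1/K$, then $\mathbb E[R;\gamma R>a]\le CaL(a)$. If also $L(a)\le1$, then $\zeta=\eta(x,\varepsilon)\mathbf 1\{\gamma R\le a\}$ satisfies $\nu_2(\zeta)^2\le Ca^2L(a)$. For additive noise, it satisfies $\nu_q(\zeta)\le Ca$ as well.*

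*Proof.* Put $r=a/\gamma$. By (4),
$$
\mathbb E[R^2;R\le r]\le\int_0^r2s\,K(r/s)^{t_2}\,\mathbb P(R>r)\,ds=Cr^2\,\mathbb P(R>r).
$$
This gives (18). Conditioning on $R$ then gives the upper bound in (19). The lower bound follows from $\mathbb P(|\eta|>r)\ge K^{-1}\mathbb P(R>Kr)$ and (4).

Integrating the second inequality of (4) gives $\mathbb E[R;R>r]\le Cr\,\mathbb P(R>r)$. Since $\eta(x,\varepsilon)$ is centered, $|\mathbb E\zeta|\le\mathbb E[R;R>r]$. The bounds on $\nu_2$ and $\nu_q$ follow. ∎

*Proof of Proposition 1.* Put $a_j=ve^{\alpha\gamma j/8}$. Modify the recursion by deleting the shock at step $n-j$ whenever $\gamma R_{n-j}>a_j$. By (4), some deletion occurs with probability at most $\sum_j\gamma L(a_j)\le CL(v)$.

By Lemmas 1(b) and 2, the modified iterate has second moment at most
$$
e^{-\alpha\gamma n/2}|X_0|^2+C\sum_j\gamma e^{-\alpha\gamma j/2}a_j^2L(a_j)\le e^{-\alpha\gamma n/2}|X_0|^2+Cv^2L(v).
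$$
Divide by $v^2$ and add the two bounds. ∎

## Appendix B. Proof of self-averaging

*Proof of Theorem 4.* Write $W$ for any quantity of the form $C_re^{C_r\gamma N}$.

Start the recursion from $x$ at time $i$, and call the result $Y_l(x)$ for $i\le l\le N$. Let $\Gamma_l$ be its Jacobian in $x$, and put
$$
D_l=Y_l(x+h)-Y_l(x),\qquad E_l=D_l-\Gamma_lh.
$$
Translation steps leave $D_l$, $\Gamma_l$ and $E_l$ unchanged. At the other steps, the one-step bound in Lemma 1(a) applies by (16). Hence
$$
\|Y_l(x)\|_{3r}\le W(|x|+\bar z),\qquad \|D_l\|_4\le W|h|,\qquad \|\Gamma_lh\|_2\le W|h|.
$$
At an $F$-step, with $y=Y_{l-1}(x)$,
$$
E_l=E_{l-1}-\gamma A(y)E_{l-1}-\gamma\{G(y+D_{l-1})-G(y)-A(y)D_{l-1}\}.
$$
Lemma 1(a) with $q=2$ and $b_{l-1}=2\beta|D_{l-1}|^2$ gives
$$
\|E_N\|_2\le W\beta|h|^2.\tag{20}
$$

Let $U_i(x)=\mathbb Ef(Y_N(x))$, and define the vector $p_i(x)$ by $\langle p_i(x),h\rangle=\mathbb E\langle\nabla f(Y_N(x)),\Gamma_Nh\rangle$. Since $|\nabla f(y)|\le K|y|$, we have $|p_i(x)|\le W(|x|+\bar z)$. Taylor's formula for $f$ gives
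$$
\begin{aligned}
|U_i(x+h)-U_i(x)-\langle p_i(x),h\rangle|
&\le K\|Y_N(x)\|_2\|E_N\|_2+K\|D_N\|_2^2\\
&\le W\{1+\beta(|x|+\bar z)\}|h|^2 .
\end{aligned}
$$

This inequality holds for all deterministic $x$ and $h$, so we may substitute $h=-\gamma G(x,\varepsilon)$. We have
$$
\|\langle p_i(x),\gamma G\rangle\|_r\le C_r\gamma|p_i(x)||x|,\qquad \gamma^2\|G\|_{2r}^2\le C_r\gamma|x|^2.
$$
Therefore
$$
\|U_i(F_i(x))-U_i(x)\|_r\le W\gamma(|x|+\bar z)^2\{1+\beta(|x|+\bar z)\}.
$$

The process $U_i(Y_i)$ is a martingale from $\mathbb Ef(Y_N)$ to $f(Y_N)$. Its increments vanish at translation steps. At the other steps, the last display and $\|Y_{i-1}\|_{3r}\le W\bar z$ bound their $L^r$ norms by $W\gamma\bar z^2(1+\beta\bar z)$. Now (15) gives (14), since $N^{1/2}\gamma\le W\gamma^{1/2}$. ∎

## Appendix C. Proof of the single-shock law

*Proof of Theorem 1.* Write $L=L(u)$, and set
$$
T=\frac4\alpha\log\frac1\delta,\quad N=\min\{n,\lceil T/\gamma\rceil\},\quad n_0=n-N,\quad a=\delta^{D}u,\quad B=\delta^{-2}.
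$$
Then $e^{C\gamma N}\le\delta^{-C'}$, and (4) gives
$$
L(a)\le K\delta^{-2D}L,\qquad a^2L(a)\le K\delta^{D(2-t_2)}u^2L.\tag{21}
$$
We choose the constant $D$ large, then $c_0$ small, and finally $\chi_0$ small. With this order, $\chi=\delta^{1/c_0}$ absorbs every negative power of $\delta$ below.

If $X_0\ne0$, the horizon condition gives $n_0>0$ and $e^{-\alpha\gamma n_0/2}|X_0|^2\le a^2L$, because $\delta\ge L^{c_0}$. The initial term in Proposition 1 is therefore harmless at time $n_0$.

Call a step $i\in(n_0,n]$ *large* if $\gamma R_i>a$. Call an event *negligible* if its probability is at most $C\delta L$.

**Step 1: reduction to one large step.** The expected number of ordered pairs of large steps is at most $(N\gamma L(a))^2\le\delta L$.

The event that $|X_{n_0}|>a$ and a large step occurs is negligible. Indeed, by independence and Proposition 1, its probability is at most $CL(a)\cdot N\gamma L(a)$.

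By (4) and (19), the event that $\gamma\max(R_i,|\eta_i|)>Bu$ for some $i\in(n_0,n]$ has probability at most $C(T+1)\delta^2L$. It is negligible too.

If no step is large, $X$ agrees on $(n_0,n]$ with the recursion in which large shocks are deleted. Apply Lemma 1(b) and Markov's inequality conditionally on $\mathcal F_{n_0}$:
$$
\mathbb P\{f(X_n)>u^2,\ \text{no large step}\}\le\mathbb E\min\{1,C\delta^2|X_{n_0}|^2/u^2\}+Ca^2L(a)/u^2 .
$$
The first term is zero if $n_0=0$. Otherwise it is at most $C\delta L$, by Proposition 1 with $v=cu/\delta$ and (4). The second term is at most $\delta L$ by (21).

**Step 2: removal of the small shocks.** Let $\mathcal E_i=\{a<\gamma R_i\le Bu,\ \gamma|\eta_i|\le Bu\}$. Start from $\widetilde X_{n_0}=X'_{n_0}=X_{n_0}\mathbf 1\{|X_{n_0}|\le a\}$ and $Y_{n_0}=0$, and define
$$
\begin{aligned}
\widetilde X_i&=F_i(\widetilde X_{i-1})+\gamma\eta(\widetilde X_{i-1},\varepsilon_i)\mathbf 1\{\gamma R_i\le a\},\\
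X'_i&=F_i(X'_{i-1})+\gamma\eta(X'_{i-1},\varepsilon_i)\mathbf 1\{\gamma R_i\le a\}+\gamma\eta(\widetilde X_{i-1},\varepsilon_i)\mathbf 1_{\mathcal E_i},\\
Y_i&=F_i(Y_{i-1})+\gamma\eta_i\mathbf 1_{\mathcal E_i}.
\end{aligned}
$$
Suppose that $|X_{n_0}|\le a$, that $n-j$ is the only large step, and that $\mathcal E_{n-j}$ holds. Then $X_n=X'_n$, and $Y_n$ equals
$$
Y^{(j)}:=F_n\circ\cdots\circ F_{n-j+1}(\gamma\eta_{n-j}).
$$

Proposition 1 and Lemma 1(b) give $\mathbb E|\widetilde X_i|^2\le Ca^2L(a)$. By Assumption 3, Lemma 2 and (21),
$$
\nu_2\big(\{\eta(x,\varepsilon_i)-\eta_i\}\mathbf 1_{\mathcal E_i}\big)^2\le C(\beta'|x|)^2\{a^2L(a)^2+B^2u^2L\}\le CB^2\chi|x|^2\le|x|^2.
$$
Apply Lemma 1(a) to $X'-Y$, with $b_i=CaL(a)^{1/2}+|\widetilde X_i|$. This gives
$$
\mathbb E|X'_n-Y_n|^2\le\delta^{-C}a^2L(a),
$$
where $C$ does not depend on $D$. By (21), the event $|X'_n-Y_n|>\delta^2u$ is negligible for large $D$.

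The function $\sqrt f$ is $\sqrt K$-Lipschitz, since $|\nabla f|^2\le2Kf$. Together with Step 1, this yields
$$
p_+-C\delta L\le\mathbb P\{f(X_n)>u^2\}\le p_-+C\delta L,
$$
where
$$
p_\pm=\sum_{j<N}\mathbb P\{\mathcal E_{n-j},\ f(Y^{(j)})>(1\pm\delta/2)^2u^2\}.
$$
For the lower bound, the estimate on pairs of large steps controls the overlap between summands.

**Step 3: passage to the mean curve.** Condition on $\varepsilon_{n-j}$, and apply Theorem 4 with $r=2$. On $\mathcal E_{n-j}$,
$$
\mathbb P\big\{|f(Y^{(j)})-\Psi_j(\gamma\eta_{n-j})|>\delta u^2/2\ \big|\ \varepsilon_{n-j}\big\}\le\delta^{-C}\gamma(1+\beta u)^2\le\delta^{-C}\chi .
$$
Since $\sum_j\mathbb P(\mathcal E_{n-j})\le N\gamma L(a)$, these errors sum to at most $\delta L$. We may therefore replace the condition on $f(Y^{(j)})$ in $p_\pm$ by $\Psi_j(\gamma\eta_{n-j})>(1\pm\delta)^2u^2$.

Assumption 1 and $\mathbb E|F_1(x)|^2\ge(1-2K\gamma)|x|^2$ give
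$$
K^{-1}(1-2K\gamma)^j|z|^2\le\Psi_j(z)\le Ke^{-\alpha\gamma j}|z|^2.\tag{22}
$$
By (22), (19) and (4), the ages $j\ge N$ contribute at most $C\delta L$ to $\Lambda_n((1\pm\delta)u)$.

Removing the restriction $\mathcal E_{n-j}$ also costs at most $C\delta L$. Shocks above $Bu$ were treated in Step 1, and (18) gives
$$
N\,\mathbb P(\gamma|\eta|>cu,\ \gamma R\le a)\le C(T+1)a^2L(a)/u^2 .
$$
This proves (5). Summing the upper bound of (22) over all $j$, and the lower bound over $j<1/\gamma$, gives $\Lambda_n(u)\asymp L$ by (19) and (4).

**Step 4: continuity in the tolerance.** If $f$ is descending, then $\Psi_{j+1}\le(1-\alpha\gamma)\Psi_j$. For each $z$, at most $1+C\delta/\gamma$ ages have $\Psi_j(z)$ between $(1-\delta)^2u^2$ and $(1+\delta)^2u^2$. There are none unless $|z|>cu$. Hence
$$
\Lambda_n((1-\delta)u)-\Lambda_n((1+\delta)u)\le(1+C\delta/\gamma)\,C\gamma L\le C\delta L,
$$
which proves (6). ∎

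*Proof of Corollary 1.* Choose constants $C_1$ and then $C_2$ large. By (19) and (4), the event $C_1u<\gamma|\eta|\le C_2u$ has probability at least $c\gamma L$.

For such a shock, (22) shows that the learning curve starts above $4u^2$ and falls below $u^2/4$ within $C/\gamma$ steps. By (17), it moves by at most $C\gamma u^2$ per step. Consequently,
$$
\Lambda_n(v)-\Lambda_n(w)\ge c\{(w-v)/u-C\gamma\}L,\qquad u/2\le v<w\le2u.
$$
Apply (5) at the tolerances $(1\pm C_3\delta)u$, whose values of $\chi$ are comparable to that of $u$. For large $C_3$, this increment of $\Lambda_n$ exceeds the error terms in (5). ∎

## Appendix D. Local constants and the stable law

### D.1 Uniform regular variation

Choose $1<t_1<t<t_2<2$. Potter's bounds give (4) for $|\xi|$, with a suitable constant.

Under Assumption 4, $\mathbb P(|\xi V|>r)\asymp\mathbb P(|\xi|>r)$ uniformly in $r>0$. The upper bound follows from $\mathbb P(|\xi|>r/w)\le C(1+w^2)\mathbb P(|\xi|>r)$. The lower bound follows from the Paley–Zygmund inequality $\mathbb P\{|V|\ge1/(2K)\}\ge1/(4K^2)$. Thus Assumption 3 holds after enlarging $K$, and $L(u)\asymp\gamma^{-1}\mathbb P(\gamma\sigma|\xi|>u)$.

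As $r\to\infty$, the ratio $\mathbb P(|\xi|w>r)/\mathbb P(|\xi|>r)$ tends to $w^t$ uniformly for bounded $w\ge0$. For large $r$, it is at most $C(w^{t_1}+w^{t_2})$ for all $w$.

Now let $W_j\ge0$ be independent of $\xi$, with $\mathbb EW_j^2\le Ce^{-c\gamma j}$. Since $t_2<2$, uniform integrability gives
$$
\sum_{j<n}\mathbb P(|\xi|W_j>r)=\mathbb P(|\xi|>r)\Big\{\sum_{j<n}\mathbb EW_j^t+o(1/\gamma)\Big\},\qquad r\to\infty.\tag{23}
$$

### D.2 Proof of Proposition 2

Fix a large $B$. Replace $X_{n_0}$ by $X_{n_0}\mathbf 1\{|X_{n_0}|\le B\}$, and replace the later shocks by $\widehat\eta=\eta\mathbf 1\{\gamma\sigma|\xi|\le B\}$. By Proposition 1, this changes the path on the window with probability at most $C(1+T)B^{-t_1}$. It suffices to treat the modified path, with constants now depending on $B$ and $T$.

The bounds on $R$ in Lemma 2 also apply to $\sigma|\xi|$. Together with $\mathbb E\eta=0$ and $|\mathbb EV|^2\le\|\mathbb EVV^\top\|_{\rm op}$, they give
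$$
|\mathbb E\widehat\eta|=o(1),\qquad \gamma\mathbb E|\widehat\eta|^2\le C,\qquad \gamma\|\mathbb E\widehat\eta\widehat\eta^\top\|_{\rm op}=o(1).\tag{24}
$$
Boundedness of $L(1)$ gives $(\gamma\sigma)^{t_2}\le C\gamma$, so $\|\widehat\eta\|_1\le C\sigma=o(\gamma^{-1/2})$. Interpolating between $L^1$ and $L^2$, we get $\|\widehat\eta\|_{4/3}=o(\gamma^{-1/2})$.

By Lemma 1(b), $|X_i|^2-C\gamma(i-n_0)$ is a supermartingale, and it is bounded below on the window. The maximal inequality shows that $\max_l|X_l|=O_{\mathbb P}(1)$. We may thus stop the path when it leaves a large fixed ball.

Put $x=X_{i-1}$. The difference between the $i$th summands in the proposition is
$$
d_i+2\gamma\widehat\eta_i^\top P_ix-2\gamma^2\widehat\eta_i^\top P_iG(x,\varepsilon_i),
$$
where $d_i$ is $F_i(x)^\top P_iF_i(x)$ minus its conditional mean. We bound the three terms conditionally on $\mathcal F_{i-1}$.

- The variance of $d_i$ is $O(\gamma^2)$, by (16).
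- The second term has mean $o(\gamma)$ and second moment $o(\gamma)$, by (24).
- The third has absolute mean at most $C\gamma^2\|\widehat\eta\|_{4/3}\|G\|_4=o(\gamma)$.

There are at most $T/\gamma$ summands, so Doob's inequality completes the proof. ∎

### D.3 Proof of Theorem 2

Letting $x\to0$ in Assumption 1 gives $\mathbb E|(I-\gamma A)v|^2\le(1-\alpha\gamma)|v|^2$. Hence $z^\top Q_jz$ obeys the bounds (22), and $\lambda_n(u)\asymp L(u)$. Whenever $\lambda_n(u)$ is bounded, $u/(\gamma\sigma)\to\infty$, so (23) applies with $W_j=(V^\top Q_jV)^{1/2}$.

**Part (a).** Let $\Gamma_j$ be the Jacobian of $\Phi_j$ at zero. Then $Q_j=\mathbb E\Gamma_j^\top Q\Gamma_j$. By (20) at $x=0$ and the cubic bound on $f$,
$$
|\Psi_j(z)-z^\top Q_jz|\le Ce^{C\gamma j}\beta|z|^3.
$$
For fixed $T$ and $B$, this is $o(u^2)$ on $\gamma j\le T$, $|z|\le Bu$. The other ages and shocks contribute at most $C\{e^{-cT}+(T+1)/B\}L(u)$ to $\Lambda_n((1\pm\delta)u)$ and to its quadratic analogue.

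Apply (5) and (23). Then let $B\to\infty$ and $T\to\infty$, in this order.

**Part (b).** It suffices to consider sequences $u<\bar u$ along which $\lambda_n(u)\to\lambda\in[0,\infty]$. The case $\lambda=0$ follows from (a) and the tail of $S$.

Let $0<\lambda<\infty$. Rescale space so that $u=1$ and $\beta\to0$. By (16),
$$
\mathbb EF_1(x)^\top Q_jF_1(x)=x^\top Q_{j+1}x+O(\gamma\beta|x|^3).
$$
Apply Proposition 2 with $P_i=Q_{n-i}$ on the last $N=\min\{n,\lfloor T/\gamma\rfloor\}$ steps. The left side telescopes, and we obtain
$$
f(X_n)=X_{n-N}^\top Q_NX_{n-N}+\sum_{j<N}\gamma^2\eta_{n-j}^\top Q_j\eta_{n-j}+o_{\mathbb P}(1).
$$
The first term is at most $Ce^{-\alpha T}|X_{n-N}|^2$. By Proposition 1, the variables $|X_{n-N}|$ are tight, uniformly in $T$. By (19) and (4),
$$
\mathbb E\min\Big\{1,\sum_{N\le j<n}\gamma^2\eta_{n-j}^\top Q_j\eta_{n-j}\Big\}\le Ce^{-cT}.
$$
Letting $T\to\infty$ shows that $f(X_n)-S_n\to0$ in probability, where
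$$
S_n=\sum_{j<n}\gamma^2\eta_{n-j}^\top Q_j\eta_{n-j}.
$$

The summands of $S_n$ are independent, nonnegative and uniformly negligible. By (23), the sum of their tail probabilities at $x$ tends to $\lambda x^{-t/2}$. By Appendix D.1, this sum is at most $C(x^{-t_1/2}+x^{-t_2/2})$. Dominated convergence gives
$$
-\log\mathbb Ee^{-sS_n}\longrightarrow\int_0^\infty se^{-sx}\lambda x^{-t/2}\,dx=\lambda\Gamma(1-t/2)s^{t/2}.
$$
Thus $f(X_n)\Rightarrow\lambda^{2/t}S$. Since $S$ has a continuous law with unbounded support, the ratio in (9) tends to one.

Finally, let $\lambda=\infty$. For any fixed $\lambda'>0$, regular variation provides $u'\in(u,\bar u)$ with $\lambda_n(u')\to\lambda'$. Monotonicity gives $\liminf\mathbb P\{f(X_n)>u^2\}\ge\mathbb P\{S>(\lambda')^{-2/t}\}$. Letting $\lambda'\to\infty$ shows that both probabilities in (9) tend to one. ∎

## Appendix E. Proof of the clipped law

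Rescale so that $\tau=1$, and write $L=L(1)$. All horizons below are at most a fixed power of $1/\gamma$.

An event is *overwhelming* if its complement has probability $O(\gamma^p)$ for every $p$. Such complements have probability $o(L^J)$. Our bounds are uniform in the time indices, so polynomially many of these events may be intersected.

Put $a=\gamma^{1/(8K(J+1))}$, and call step $i$ *large* if $\gamma|\eta_i|>a$. By (4) and Assumption 5,
$$
L(a)\le C\gamma^{1/(2K)},\qquad L(a)^{J+1}\le C\gamma^{1/(2K)}L^J.\tag{25}
$$

**Step 1: pathwise energy bounds.** Fix $\delta\in(0,1)$. We claim that, with overwhelming probability, clipping acts only at large steps and for all $l\le n$,
$$
\sum_{i\le l\text{ large}}(1-C_0\gamma)^{l-i}(\omega|z_i|^2-\delta)-a^{1/2}
\le f(X_l)\le
\sum_{i\le l\text{ large}}(1-\alpha\gamma)^{l-i}(\omega|z_i|^2+\delta)+a^{1/2}.\tag{26}
$$
Here $C_0\ge\alpha$ is the constant in (17).

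Fix $p$. By (25), there is $k_0$ such that, with probability $1-O(\gamma^p)$, no interval of $\lceil1/\gamma\rceil$ steps contains more than $k_0$ large steps. On this event, the right side of (26) is at most $Ck_0$. Choose $B$ so that $f(x)\le Ck_0$ implies $|x|\le B$. Let $\varsigma$ be the first time that $|X_l|>B$.

By Markov's inequality and (11), with overwhelming probability every $i\le\varsigma\wedge n$ satisfies
$$
\gamma|G(X_{i-1},\varepsilon_i)|\le\gamma^{1/4},\qquad
\big|f(X_{i-1}+z_i)-f(X_{i-1})-\omega|z_i|^2\big|\le\delta/2.
$$
Put $\zeta_i=\eta_i\mathbf 1\{\gamma|\eta_i|\le a\}$ and $X_i^\circ=F_i(X_{i-1})+\gamma\zeta_i$.

At a step that is not large, clipping is inactive and $X_i=X_i^\circ$. At a large step, $X_i^\circ$ is within $\gamma^{1/4}$ of $X_{i-1}$. Since $\Pi$ is nonexpansive, $X_i$ is within $\gamma^{1/4}$ of $X_{i-1}+z_i$. Hence $f(X_i)-f(X_i^\circ)$ is within $\delta$ of $\omega|z_i|^2$.

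For $|x|\le B$, Taylor's formula and Lemma 2 give
$$
|\mathbb Ef(F_1(x)+\gamma\zeta_1)-\mathbb Ef(F_1(x))|\le C\gamma\{|x|\nu_2(\zeta_1)+\nu_2(\zeta_1)^2\}\le C_B\gamma a.
$$
So on $\{i\le\varsigma\}$, the conditional mean of $f(X_i^\circ)$ lies between $(1-C_0\gamma)f(X_{i-1})-C_B\gamma a$ and $(1-\alpha\gamma)f(X_{i-1})+C_B\gamma a$.

Let $d_i$ be $f(X_i^\circ)$ minus this mean, multiplied by $\mathbf 1\{i\le\varsigma\}$. With $x=X_{i-1}$,
$$
f(X_i^\circ)-f(x)=\gamma\langle\nabla f(x),\zeta_i-G\rangle+O(\gamma^2|G|^2+\gamma^2|\zeta_i|^2).
$$
By (18) and $\gamma^{1/2}\le a$, every $q\ge2$ therefore satisfies
$$
\mathbb E[|d_i|^q\mid\mathcal F_{i-1}]\le C_{q,B}(\gamma^q+\gamma a^q)\le2C_{q,B}\,\gamma a^q.
$$
By (15), $\|\sum_{i\le l}(1-c\gamma)^{l-i}d_i\|_q=O(a)$ for $c\in\{\alpha,C_0\}$. These sums are thus at most $a^{1/2}/2$ in absolute value, with overwhelming probability.

Iterating the one-step inequalities gives (26) for $l\le\varsigma\wedge n$. By the choice of $B$, the upper bound rules out $\varsigma\le n$. Since $p$ was arbitrary and (26) does not involve $B$, the claim follows.

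**Step 2: exactly $J$ recent shocks.** We have $(J-1)\omega<u^2<J\omega$. Fix $\theta,\delta$ small and $T$ large so that
$$
(J-1)\omega+\omega\max\{\theta^2,e^{-\alpha T}\}+J\delta<u^2<J(\omega-\delta).\tag{27}
$$
Put $N=\lceil T/\gamma\rceil$ and $N_*=N+\lceil2\log(1/\gamma)/(\alpha\gamma)\rceil$. Steps of age at least $N_*-N$ contribute $O(\gamma)$ to (26).

Let $\Omega_l$ be the event that $(l-N_*,l]$ contains at most $J$ large steps. By (25), $\mathbb P(\Omega_l^c)=o(L^J)$. On $\Omega_l$, (26) and (27) show that $f(X_l)>u^2$ requires $J$ steps in $(l-N,l]$ with $|z_i|>\theta$.

Let $n_0=\max\{0,n-N\}$. For $I\subset(n_0,n]$ with $|I|=J$, put
$$
\mathcal E_I=\{|z_i|>\theta\text{ for all }i\in I\}.
$$
There are $O(\gamma^{-J})$ such sets, and $\mathbb P(\mathcal E_I)\le C(\gamma L)^J$. These events are disjoint on $\Omega_n$. By independence,
$$
\sum_I\mathbb P(\mathcal E_I\setminus\Omega_n)\le CL^JN_*\gamma L(a)=o(L^J).
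$$
On $\mathcal E_I\cap\Omega_n$, the bound (26) at time $n_0$ gives $|X_{n_0}|\le a^{1/5}$.

**Step 3: passage to the mean.** Fix such a set $I$. Start from $X'_{n_0}=X_{n_0}\mathbf 1\{|X_{n_0}|\le a^{1/5}\}$ and $Y_{n_0}=0$.

- At steps $i\notin I$, let $X'_i=F_i(X'_{i-1})+\gamma\zeta_i$ and $Y_i=F_i(Y_{i-1})$.
- At steps $i\in I$, update $X'$ by (10), and let $Y_i=Y_{i-1}+z_i$.

On $\mathcal E_I\cap\Omega_n$ and the event of Step 1, we have $X'_n=X_n$.

Lemmas 1(a) and 2 bound all moments of $X'$ and $Y$. Each step in $I$ increases $\|X'-Y\|_q$ by at most $\gamma\|G(X'_{i-1},\varepsilon_i)\|_q\le C_q\gamma^{1/2}$. Between these steps, Lemma 1(a) applies with $b_i=Ca$. Hence $\|X'_n-Y_n\|_q\le C_qa^{1/5}$.

Theorem 4, applied conditionally on $(\varepsilon_i)_{i\in I}$, gives $\|f(Y_n)-\Psi_I\|_q\le C_q\gamma^{1/2}$. So $|f(X'_n)-\Psi_I|\le a^{1/6}$ with overwhelming probability. Up to $o(L^J)$, the probability $\mathbb P\{f(X_n)>u^2\}$ therefore lies between the two sums
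$$
\sum_{I\subset(n_0,n]}\mathbb P(\mathcal E_I,\ \Psi_I>u^2\pm a^{1/6}).\tag{28}
$$

**Step 4: continuity in the tolerance.** Shifting $I$ one step earlier, with the same shock values, appends one noiseless step. By descent, this multiplies $\Psi_I$ by at most $1-\alpha\gamma$.

For given gaps and shock values, at most $1+Ca^{1/6}/\gamma$ translates therefore have $|\Psi_I-u^2|\le a^{1/6}$. There are $O(\gamma^{1-J})$ patterns of gaps. The sums in (28) thus differ by at most
$$
C\gamma^{1-J}(1+a^{1/6}/\gamma)(\gamma L)^J=o(L^J).
$$

**Step 5: the unrestricted sum.** We claim that, with overwhelming probability, every $I\subset\{1,\dots,n\}$ of size $J$ satisfies
$$
\sum_{i\in I}(1-C_0\gamma)^{n-i}\omega|z_i|^2-\delta\le\Psi_I\le\sum_{i\in I}(1-\alpha\gamma)^{n-i}\omega|z_i|^2+\delta.\tag{29}
$$
Let $Y$ be the recursion defining $\Psi_I$, and let $\mathbb E_I,\mathbb P_I$ denote conditioning on its shocks. Assumption 1 and Minkowski's inequality give $\mathbb E_I|Y_l|^2\le J^2$.

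For $i\in I$, put $w_i=\big|f(Y_{i-1}+z_i)-f(Y_{i-1})-\omega|z_i|^2\big|$. Then $w_i\le C(1+|Y_{i-1}|)$. For fixed $\delta'>0$ and $B\ge1$,
$$
\mathbb E_Iw_i\le\delta'+C/B+CB\,\mathbb P_I(w_i>\delta',\ |Y_{i-1}|\le B).
$$
Since $z_i$ is independent of $Y_{i-1}$, the last conditional probability has mean $O(\gamma^p)$ for every $p$, by (11). It is therefore at most $\gamma$ with overwhelming probability.

Choose $\delta'$ small and $B$ large, and use descent and (17) at the other steps. The missing contraction factors at the $J$ shock steps cost $O(\gamma)$. This proves (29).

By (27) and (29), $\Psi_I>u^2$ forces $I\subset(n_0,n]$ and $\mathcal E_I$. The sum in (13) therefore agrees with (28) up to $o(L^J)$, and it is $O(L^J)$.

Conversely, suppose that $I$ lies in the last $c/\gamma$ steps, with $c$ small, and that $\gamma|\eta_i|>1$ for all $i\in I$. Then (29) gives $\Psi_I>u^2$. These configurations contribute at least $c'L^J$, which proves part (a).

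**Step 6: exit times.** Take $n=\lfloor s/(\gamma L^J)\rfloor$ for fixed $s>0$. The probability that some interval of $N_*$ steps contains $J+1$ large steps is at most $nN_*^J(\gamma L(a))^{J+1}$. This is $o(1)$ by (25), and we discard that event.

By Step 2, exit by time $n$ then requires $J$ shocks larger than $\theta$ within $N$ steps of one another. This has probability at most $nN^{J-1}(\gamma L(\theta))^J\le Cs$.

Next divide $[1,n]$ into blocks of $\lfloor c/\gamma\rfloor$ steps. Independently, each block contains $J$ steps with $\gamma|\eta_i|>1$ with probability at least $c'L^J$. At the end of such a block, the lower bound in (26) exceeds $u^2$. Hence
$$
1-e^{-c''s}-o(1)\le\mathbb P(n_{\rm exit}\le n)\le Cs+o(1).
$$
Letting $s\to0$ and $s\to\infty$ proves part (b). ∎

## Appendix F. Regression models

### F.1 Verification of the assumptions

Consider a generalized linear model with true parameter $x^\star$, written in terms of the error $x$. Then
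$$
\eta=\sigma\xi Z,\qquad G(x)=ZD_x,\qquad D_x=\phi(Z^\top(x^\star+x))-\phi(Z^\top x^\star).
$$
Suppose that $0<\phi_-\le\phi'\le\phi_+$ and that $\phi''$ is bounded. Suppose also that $\mathbb EZZ^\top\succeq cI$ and $\|Z^\top v\|_{12}\le C|v|$.

Minkowski's inequality gives $\|Z\|_{12}\le C\sqrt d$. The Jacobian is $\phi'(\cdot)ZZ^\top$, so Hölder's inequality gives Assumption 2 whenever $\gamma d$ is bounded. Moreover,
$$
\mathbb E|F_1(x)|^2=|x|^2-2\gamma\mathbb E[(Z^\top x)D_x]+\gamma^2\mathbb E[|Z|^2D_x^2],
$$
and $(Z^\top x)D_x\ge\max\{\phi_-(Z^\top x)^2,D_x^2/\phi_+\}$. Hence Assumption 1 holds when $\gamma d$ is below a constant.

If $Z\sim N(0,H)$, then $\operatorname{Var}|Z|^2\le Cd$, and so $\mathbb E[|Z|^2D_x^2]\le\operatorname{tr}H\,\mathbb ED_x^2+C\sqrt d\,|x|^2$. In this case Assumption 1 holds for small $\gamma$ whenever $\gamma\phi_+\operatorname{tr}H\le2-c$. All the higher moment bounds in Assumption 5 hold as well.

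To verify (11) under (12), note that $z_1=\pm|z_1|V/|V|$. For quadratic $f$, the quantity in (11) is
$$
\pm2|z_1|\frac{x^\top QV}{|V|}+|z_1|^2\Big(\frac{V^\top QV}{|V|^2}-\omega\Big).
$$
Apply the Gaussian tail bound to $x^\top QV$. Apply Bernstein's inequality to the weighted chi-square sums $|V|^2$ and $V^\top QV$. The failure probability is at most $C\exp(-c\operatorname{tr}\Sigma/\|\Sigma\|_{\rm op})$, with $c$ depending on $\delta$ and $B$. By (12), this is $O(\gamma^p)$ for every $p$. A cubic remainder in $f$ adds $O(\beta\tau^3)=o(\tau^2)$.

### F.2 Proof of Corollary 2

**Part (a).** Run (7) from $Q_0=H$, so that the matrices for $f=M$ are $Q_j/2$. All $Q_j$ are diagonal in an eigenbasis of $H$. The Gaussian fourth-moment formula gives
$$
Q_{j+1}=Q_j+\gamma\mathcal LQ_j+2\gamma^2H^2Q_j,\qquad \mathcal LQ=-2HQ+\gamma\operatorname{tr}(HQ)H.
$$
The map $\mathcal L$ is bounded in operator norm, uniformly in $d$. Hence $Q(s)=e^{s\mathcal L}H$ satisfies $\|Q_j-Q(\gamma j)\|_{\rm op}\le C\gamma e^{C\gamma j}$.

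The semigroup preserves nonnegative diagonal matrices, and $\mathcal LI=-2(1-\rho)H\preceq-cI$. So $\|Q(s)\|_{\rm op}\le Ke^{-cs}$.

By variation of constants, $\gamma\operatorname{tr}(HQ(s))$ solves $k=\kappa+\kappa*k$, and
$$
v^\top Q(s)v=h_v(s)+(k*h_v)(s).
$$
Riemann summation now gives $\gamma\sum_{j<n}(v^\top Q_jv)^{t/2}=\mathcal C(v)+o(|v|^t)$, uniformly in $v$. Substituting in (8) proves (a).

**Part (b).** Put $W_0=\ell$, $W_{j+1}=(I-\gamma Z_{n-j}Z_{n-j}^\top)W_j$ and $w_j=Z_{n-j}^\top W_j$. Then
$$
\ell^\top X_n=\sum_{j<n}\gamma\sigma\xi_{n-j}w_j.
$$
The vector $W_j$ has the law of $\Phi_j(\ell)$. Given $W_j$, the weight $w_j$ is centered normal with variance $W_j^\top HW_j$. In particular, $\mathbb Ew_j^2\le Ke^{-\alpha\gamma j}$. The weights are independent of the $\xi_i$.

Let $L'=\gamma^{-1}\mathbb P(\gamma\sigma|\xi|>u)$. Fix small $\theta,\delta>0$, and call age $j$ large if $\gamma\sigma|\xi_{n-j}|>\theta ue^{\alpha\gamma j/4}$. The expected number of pairs of large ages is $O(L'^2)$.

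Changing the sign of $Z_{n-j}$ changes the sign of $w_j$ and of no other weight. The terms restricted to non-large ages are therefore orthogonal. By (18), their second moments sum to at most $C\theta^{2-t_2}u^2L'$.

Apply Chebyshev's inequality to their sum and to each term. Up to an error $C\delta^{-2}\theta^{2-t_2}L'+o(L')$, the probability $\mathbb P(\ell^\top X_n>u)$ lies between the two sums
$$
\sum_{j<n}\mathbb P\{\gamma\sigma\xi w_j>(1\pm\delta)u\}.
$$
By symmetry of $w_j$ and (23), these equal
$$
\tfrac12(1\pm\delta)^{-t}\,\mathbb E|Z_0|^t\;L'\;\gamma\sum_{j<n}\mathbb E(W_j^\top HW_j)^{t/2}+o(L').
$$
By Theorem 4, $W_j^\top HW_j-\ell^\top Q_j\ell\to0$ in $L^2$, uniformly for bounded $\gamma j$. Larger ages are controlled by exponential decay. Thus $\gamma\sum_j\mathbb E(W_j^\top HW_j)^{t/2}=\mathcal C(\ell)+o(1)$. Let $\theta\to0$ and then $\delta\to0$.

**Part (c).** Since $\int\kappa=\rho$, we have $\int k=\rho/(1-\rho)$. So $\mu=(1-\rho)(\delta_0+k(s)\,ds)$ is a probability measure, and $h_v+k*h_v=(1-\rho)^{-1}\mu*h_v$.

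Concavity gives $(\mu*h_v)^{t/2}\ge\mu*h_v^{t/2}$. Integrating proves the lower bound.

For the upper bound, $k(s)\le2\rho\|Q(s)\|_{\rm op}$ gives $(k*h_v)(s)\le C\rho e^{-cs}|v|^2$. Now use subadditivity of $y\mapsto y^{t/2}$ and $\mathcal C_0(v)\ge c|v|^t$.

If $H=\lambda I$, then $Q(s)=e^{-2\lambda(1-\rho)s}H$, and the ratio is $(1-\rho)^{-1}$. ∎

### F.3 Proof of Corollary 3

Assumptions 1, 2 and 4 hold by Appendix F.1, with $V=Z/\sqrt d$. Rotation invariance gives
$$
\mathbb E|F_1(x)|^2=|x|^2-\gamma b(|x|^2)+o(\gamma)|x|^2,\tag{30}
$$
uniformly in $x$. We have $b(y)\ge(2-\bar\gamma\phi_+)\phi_-y$. The function $b$ is also Lipschitz, because it has the form $\mathbb Eh(\sqrt yZ_0)$ with $|h'(s)|\le C|s|$.

**Part (a).** Take $f(x)=|x|^2$. By (30) and Theorem 4,
$$
\Psi_{j+1}(z)=\Psi_j(z)-\gamma b(\Psi_j(z))+o(\gamma),
$$
uniformly for bounded $|z|$ and $\gamma j$. Thus $\Psi_j(z)$ converges uniformly on such sets to the solution of $\dot y=-b(y)$ started at $|z|^2$. When $|z|=r>u$, this solution stays above $u^2$ for time $\int_{u^2}^{r^2}dy/b(y)$.

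Since $|V|\to1$ in $L^2$, Appendix D.1 gives $\mathbb P(\gamma|\eta|>r)\sim\gamma L_*r^{-t}$. Large ages and large shocks are controlled by (22). Therefore
$$
\frac{\Lambda_n(u)}{L_*}\longrightarrow\int_u^\infty\Big(\int_{u^2}^{r^2}\frac{dy}{b(y)}\Big)\,t\,r^{-t-1}\,dr=\int_{u^2}^\infty\frac{y^{-t/2}}{b(y)}\,dy.
$$
Now apply (6).

**Part (b).** Apply Proposition 2 with $P_i=I$ and $n_0=0$. By (30),
$$
|X_l|^2=-\gamma\sum_{i<l}b(|X_i|^2)+\sum_{i\le l}\gamma^2|\eta_i|^2+o_{\mathbb P}(1),
$$
uniformly for bounded $\gamma l$.

The last sum has iid terms. The Laplace transform calculation in Appendix D.3 shows that its marginals converge to those of $(S_s)$. For such random walks, this implies convergence in Skorokhod space.

Since $b$ is Lipschitz, Gronwall's inequality shows that the solution of $y_s=-\int_0^sb(y_r)\,dr+w_s$ depends continuously on the path $w$ in the Skorokhod topology. The continuous mapping theorem completes the proof. ∎
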